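\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\sm}{\setminus}
\newcommand{\zt}{\Z[t^{\pm 1}]}
\newcommand{\wC}{\widehat{C}}

\begin{document}

\title{Weakly split links and finite cyclic covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Friedl and Powell proved that $\lfloor \frac m2\rfloor$ is a lower bound for the genus of a locally flat cobordism from a link with non-zero Alexander polynomial to a weakly $m$-split link. We give a short proof by counting mod $p$ Betti numbers of $p$-fold covers. The proof does not need the cobordism to be locally flat.
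\end{abstract}

\maketitle

\section{Introduction}

Let $L=L_1\sqcup\dots\sqcup L_k$ and $J=J_1\sqcup\dots\sqcup J_k$ be smooth oriented links in $S^3$. By a \emph{cobordism} from $L$ to $J$ we mean a disjoint union $C=C_1\sqcup\dots\sqcup C_k$ of compact connected oriented surfaces, topologically embedded in $S^3\times[0,1]$, with
\[ C_i\cap (S^3\times\{0,1\})=\partial C_i=(L_i\times\{0\})\sqcup(-J_i\times\{1\}).\]
Its \emph{genus} is the sum of the genera of the $C_i$. Smooth and locally flat cobordisms are special cases.

Pardon obtained the following bound from Lee homology.

\begin{theorem}[\cite{Pa12}]
If $L$ is Khovanov thin and $J$ splits into $m$ sublinks, then every smooth cobordism from $L$ to $J$ has genus at least $\lfloor\frac m2\rfloor$.
\end{theorem}

Friedl and Powell \cite{FP14} weakened all three hypotheses. They allow locally flat cobordisms. They ask only that the one-variable Alexander polynomial $\Delta_L$ be non-zero, as it is for thin links. Finally, they ask only that $J$ be \emph{weakly $m$-split}: this means that $J$ is the oriented boundary of a union of $m$ disjoint oriented surfaces $\Sigma_1,\dots,\Sigma_m\subset S^3$, each with non-empty boundary. We prove their theorem, without the assumption of local flatness.

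\begin{maintheorem}\label{main}
If $\Delta_L\neq 0$ and $J$ is weakly $m$-split, then every cobordism from $L$ to $J$ has genus at least $\lfloor\frac m2\rfloor$.
\end{maintheorem}

The proof in \cite{FP14} takes place in the compact exterior of the cobordism, and so relies on the existence of normal bundles for locally flat surfaces \cite[Section~9.3]{FQ90}. It estimates the twisted homology of this $4$-manifold in every degree, using a lemma of Cochran, Orr and Teichner \cite[Proposition~2.10]{COT03}, a calculation on the boundary and twisted Poincar\'e duality, and then compares Euler characteristics. The locally flat case can also be deduced from the later signature and nullity inequality of Conway, Nagel and Toffoli \cite[Theorem~1.2]{CNT20}, whose proof uses the same tools.

We need none of these steps. Let $p$ be a prime, and consider the first mod $p$ Betti number of the $p$-fold cyclic cover of a link exterior. For $J$ it exceeds $(m-1)p$, for $L$ it is bounded independently of $p$, and a cobordism of genus $g$ changes it by at most $2gp$. Hence $2g\geq m-1$. The only four-dimensional input is Alexander duality with constant coefficients.

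The same count gives the other theorem of \cite{FP14}, which concerns ranks of multivariable Alexander modules, and removes its admissibility hypothesis. This is Corollary~\ref{ranks}; it is not needed for Theorem~\ref{main}.

\section{Proof of the main theorem}

\subsection{Preliminaries on cyclic covers}

Throughout, $p$ is a prime and $b_i$ is the dimension of the $i$-th singular homology group with coefficients in $\F$. Let $A$ be a connected manifold or CW complex, not necessarily compact, with an epimorphism $\pi_1(A)\to\Z$. We write $A^p$ for the cover corresponding to the preimage of $p\Z$, and $B^p\subset A^p$ for the preimage of a subspace $B\subset A$.

The first lemma is a standard piece of Smith theory; compare \cite{Gi81} and \cite[Section~4]{BLLS14}.

\begin{lemma}\label{smith}
We have $b_i(A^p,B^p)\leq p\, b_i(A,B)$ for all $i$. Consequently
\begin{align}
b_1(A^p)&\leq b_1(B^p)+p\,b_1(A,B),\label{up}\\
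b_1(B^p)&\leq b_1(A^p)+p\,b_2(A,B).\label{down}
\end{align}
\end{lemma}

\begin{proof}
Let $t$ generate the deck group and put $s=t-1$. The mod $p$ singular chain complex $S$ of $(A^p,B^p)$ is free over $\F[t]/(t^p-1)=\F[s]/(s^p)$. So each of the $p$ successive quotients of
\[ S\supset sS\supset\dots\supset s^pS=0\]
is isomorphic to $S/sS$, which is the chain complex of $(A,B)$. Betti numbers are subadditive in short exact sequences of complexes, and the first claim follows. The other two follow from the exact sequence
\[H_2(A^p,B^p)\to H_1(B^p)\to H_1(A^p)\to H_1(A^p,B^p).\qedhere\]
\end{proof}

Let $Y_L$ be the exterior of a $k$-component link $L$. The oriented meridians identify $H_1(Y_L;\Z)$ with $\Z^k$, so an epimorphism $\phi\colon\Z^k\to\Z$ defines covers $Y_L^p$. Unless another $\phi$ is specified, we use the one which sends every meridian to $1$.

\begin{lemma}\label{split}
If $J$ is weakly $m$-split, then $b_1(Y_J^p)>(m-1)p$.
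\end{lemma}

\begin{proof}
Let $V$ be a wedge of $m$ circles, and let $\pi_1(V)\to\Z$ send each circle to $1$. Then $V^p$ is a connected graph with $p$ vertices and $mp$ edges, so $b_1(V^p)=(m-1)p+1$.

We use the collapse map familiar from boundary links \cite{Gu72}. Choose disjoint bicollars of the surfaces $\Sigma_i\cap Y_J$. Let $f\colon Y_J\to V$ wrap the interval factor of the $i$-th bicollar around the $i$-th circle, and send everything else to the vertex. A meridian of any component of $\partial\Sigma_i$ goes once around the $i$-th circle. Thus $f$ respects the maps to $\Z$ and is onto on $H_1$. Its mapping cylinder $A\simeq V$ therefore has $b_1(A,Y_J)=0$, and \eqref{up} gives $b_1(V^p)\leq b_1(Y_J^p)$.
\end{proof}

For any $\phi$, let $K$ be the kernel of $\pi_1(Y_L)\to\Z$ and let $\mu\in\pi_1(Y_L)$ map to $1$. The \emph{Alexander module} $M=K/[K,K]$ is a finitely generated $\zt$-module, with $t$ acting as conjugation by $\mu$. Abelianising $\pi_1(Y_L^p)=K\rtimes\langle\mu^p\rangle$ gives
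\begin{equation}\label{formula}
b_1(Y_L^p)=1+\dim_{\F} M/(p,t^p-1)M.
\end{equation}

\begin{lemma}\label{bounded}
If $\Delta_L\neq0$, then $b_1(Y_L^p)$ is bounded independently of $p$.
\end{lemma}

\begin{proof}
Since $\Delta_L$ is the order of $M$, the module $M$ is torsion. Say it has $a$ generators and is annihilated by a non-zero $q\in\Z[t]$. For all but finitely many $p$, the polynomial $q$ is non-zero mod $p$, and then $\dim_{\F}M/pM\leq a\deg q$. Now apply \eqref{formula}.
\end{proof}

\subsection{Cobordisms and Betti numbers of cyclic covers}

The cobordism enters only through the following estimate.

\begin{theorem}\label{covers}
If there is a cobordism of genus $g$ from $L$ to $J$, then for every epimorphism $\phi\colon\Z^k\to\Z$ and every prime $p$,
\[ |b_1(Y_J^p)-b_1(Y_L^p)|\leq 2gp.\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main} from Theorem \ref{covers}]
By Lemmas \ref{split} and \ref{bounded} there is a constant $c$ such that, for all primes $p$,
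\[(m-1)p< b_1(Y_J^p)\leq b_1(Y_L^p)+2gp\leq c+2gp.\]
Taking $p$ large gives $2g\geq m-1$. As $g$ is an integer, $g\geq\lfloor\frac m2\rfloor$.
\end{proof}

\begin{remark}\leavevmode
\begin{enumerate}
\item The ingredients have a long history. Kauffman and Taylor \cite{KT76} studied the nullity of links through double branched covers, and Gilmer \cite{Gi81} obtained genus bounds from covers of prime power degree. It is well known that the Alexander module governs the growth of Betti numbers in cyclic covers; see \cite{CM06} and \cite[Section~5]{BLLS14}. Handling wild embeddings by applying Alexander duality to the open complement is familiar from the work of Stallings \cite{St65}.
\item The closest antecedent of the proof below is due to Viro \cite[Section~4.3]{Vi09}. For smooth surfaces in the $4$-ball, he finds the homology of the exterior relative to the link exterior by Alexander duality, and uses it to bound twisted Betti numbers.
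\item The passage from ordinary to twisted homology in \cite{Vi09,FP14,CNT20} requires a finiteness hypothesis. Indeed, a free $\zt$-resolution of $\Z[t^{\pm1},(t-1)^{-1}]$ becomes acyclic on setting $t=1$, but not on tensoring with $\Q(t)$. Lemma~\ref{smith} has no such hypothesis, which is why we can do without a compact exterior.
\end{enumerate}
\end{remark}

\subsection{Proof of Theorem \ref{covers}}

Let $C$ be a cobordism of genus $g$ from $L$ to $J$. Regard $S^4$ as $(S^3\times\R)\cup\{\pm\infty\}$, and cone off both ends of $C_i$ to get a closed oriented surface
\[\wC_i=\{-\infty\}\cup \big(L_i\times(-\infty,0]\big)\cup C_i\cup \big(J_i\times[1,\infty)\big)\cup\{+\infty\}.\]
Put $\wC=\bigcup_i\wC_i$ and $X=S^4\sm\wC$. The open manifold $X$ contains
\[U_L=(S^3\sm L)\times(-\infty,0)\simeq Y_L,\qquad U_J=(S^3\sm J)\times(1,\infty)\simeq Y_J.\]

We use Alexander duality in the following form \cite[Theorem~6.2.17 and Section~6.1]{Sp66}: if $Q\subset P$ are subsets of $S^4$, each homeomorphic to a compact polyhedron, then $H_i(S^4\sm Q,S^4\sm P)\cong H^{4-i}(P,Q)$. No condition is placed on the embeddings.

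\begin{lemma}\label{duality}
For $U=U_L$ and for $U=U_J$ we have $b_2(X,U)=2g$, and $b_i(X,U)=0$ for $i\neq2$.
\end{lemma}

\begin{proof}
By symmetry we may take $U=U_L$. Let $D$ be the closed $4$-ball $(S^3\times[0,\infty))\cup\{+\infty\}$, so that $U_L=S^4\sm(D\cup\wC)$. With coefficients in $\F$,
\[H_i(X,U_L)\cong H^{4-i}(D\cup\wC,\wC)\cong H^{4-i}(D,D\cap\wC)\cong\widetilde H^{3-i}(D\cap\wC).\]
The first isomorphism is Alexander duality. For the second, excise $-\infty$ and retract $L\times(-\infty,0]$ onto $L\times\{0\}$. The third holds because $D$ is contractible. Now $D\cap\wC$ is $C$ with $J$ coned off. It is a one-point union of connected surfaces of total genus $g$, each with a single boundary circle, so it is homotopy equivalent to a wedge of $2g$ circles.
\end{proof}

\begin{proof}[Proof of Theorem \ref{covers}]
The space $X$ is connected, since $b_0(X,U_L)=0$. Linking numbers with the $2$-cycles $\wC_1,\dots,\wC_k$ define a homomorphism $H_1(X;\Z)\to\Z^k$. A meridian of $L_i$ in $U_L$, or of $J_i$ in $U_J$, bounds a small disc which meets $\wC$ just once, transversely, in one of the two smooth cylinders of $\wC_i$. The sign is the same at both ends, by the orientation condition on $\partial C_i$. So, with $S^4$ suitably oriented, both meridians map to the $i$-th basis vector. Composing with $\phi$, we get a cover $X^p$ whose restrictions to $U_L$ and $U_J$ are homotopy equivalent to $Y_L^p$ and $Y_J^p$.

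Apply \eqref{down} to $(X,U_J)$ and \eqref{up} to $(X,U_L)$. By Lemma~\ref{duality} this gives
\[ b_1(Y_J^p)\leq b_1(X^p)+2gp\leq b_1(Y_L^p)+2gp.\]
The same holds with $L$ and $J$ exchanged.
\end{proof}

The proof of Theorem~\ref{main} is now complete.

\subsection{Ranks of Alexander modules}

Let $\phi\colon\Z^k\to H$ be a homomorphism to a free abelian group, let $\Q(H)$ be the field of fractions of $\Z[H]$, and put $r(L,\phi)=\dim_{\Q(H)}H_1(Y_L;\Q(H))$. Extending Kawauchi's result on concordance \cite{Ka78}, Friedl and Powell proved the next inequality when the cobordism is locally flat and $\phi$ is admissible, that is, non-zero on every meridian. Neither condition is needed.

\begin{corollary}\label{ranks}
If there is a cobordism of genus $g$ from $L$ to $J$, then $|r(J,\phi)-r(L,\phi)|\leq 2g$ for every $\phi\colon\Z^k\to H$.
\end{corollary}

\begin{proof}
Suppose first that $\phi$ is an epimorphism onto $\Z$, so that $r=r(L,\phi)$ is the rank of the Alexander module $M$. Diagonalise a presentation matrix of $M$ over the principal ideal domain $\Q[t^{\pm1}]$, and let $q_1,\dots,q_n$ be the non-zero diagonal entries. For all but finitely many $p$, the two changes of basis and their inverses can be reduced mod $p$, and the $q_j$ remain non-zero. For these $p$,
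\[M/pM\cong\F[t^{\pm1}]^r\oplus\bigoplus_{j=1}^n\F[t^{\pm1}]/(q_j).\]
So \eqref{formula} gives $b_1(Y_L^p)=r(L,\phi)\,p+O(1)$, and likewise for $J$. Divide the inequality of Theorem~\ref{covers} by $p$ and let $p\to\infty$.

In general we may replace $H$ by the image of $\phi$, since field extensions preserve dimensions. If $H=0$, both ranks equal $k$. Otherwise choose finite cell structures on $Y_L$ and $Y_J$, and in each non-zero boundary matrix over $\Z[H]$ choose a non-zero minor of maximal size. Only finitely many elements of $H$ occur in these minors, so there is an epimorphism $\psi\colon H\to\Z$ taking distinct values on them. Applying $\psi$ leaves the chosen minors non-zero, and so preserves the rank of every boundary matrix. Hence $r(L,\phi)=r(L,\psi\phi)$ and $r(J,\phi)=r(J,\psi\phi)$, and the first case applies.
\end{proof}

\begin{thebibliography}{BLLS14}

\bibitem[BLLS14]{BLLS14} N.~Bergeron, P.~Linnell, W.~L\"uck and R.~Sauer, \emph{On the growth of Betti numbers in $p$-adic analytic towers}, Groups Geom. Dyn. \textbf{8} (2014), 311--329; arXiv:1204.3298.

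\bibitem[CM06]{CM06} T.~Cochran and J.~Masters, \emph{The growth rate of the first Betti number in abelian covers of $3$-manifolds}, Math. Proc. Cambridge Philos. Soc. \textbf{141} (2006), 465--476; arXiv:math/0508294.

\bibitem[COT03]{COT03} T.~Cochran, K.~Orr and P.~Teichner, \emph{Knot concordance, Whitney towers and $L^2$-signatures}, Ann. of Math. \textbf{157} (2003), 433--519.

\bibitem[CNT20]{CNT20} A.~Conway, M.~Nagel and E.~Toffoli, \emph{Multivariable signatures, genus bounds and $0.5$-solvable cobordisms}, Michigan Math. J. \textbf{69} (2020), 381--427; arXiv:1703.07540.

\bibitem[FQ90]{FQ90} M.~Freedman and F.~Quinn, \emph{Topology of $4$-manifolds}, Princeton University Press, 1990.

\bibitem[FP14]{FP14} S.~Friedl and M.~Powell, \emph{Cobordisms to weakly splittable links}, Proc. Amer. Math. Soc. \textbf{142} (2014), 703--712; arXiv:1112.3685.

\bibitem[Gi81]{Gi81} P.~Gilmer, \emph{Configurations of surfaces in $4$-manifolds}, Trans. Amer. Math. Soc. \textbf{264} (1981), 353--380.

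\bibitem[Gu72]{Gu72} M.~Guti\'errez, \emph{Boundary links and an unlinking theorem}, Trans. Amer. Math. Soc. \textbf{171} (1972), 491--499.

\bibitem[KT76]{KT76} L.~Kauffman and L.~Taylor, \emph{Signature of links}, Trans. Amer. Math. Soc. \textbf{216} (1976), 351--365.

\bibitem[Ka78]{Ka78} A.~Kawauchi, \emph{On the Alexander polynomials of cobordant links}, Osaka J. Math. \textbf{15} (1978), 151--159.

\bibitem[Pa12]{Pa12} J.~Pardon, \emph{The link concordance invariant from Lee homology}, Algebr. Geom. Topol. \textbf{12} (2012), 1081--1098; arXiv:1107.4702.

\bibitem[Sp66]{Sp66} E.~Spanier, \emph{Algebraic topology}, McGraw-Hill, 1966.

\bibitem[St65]{St65} J.~Stallings, \emph{Homology and central series of groups}, J. Algebra \textbf{2} (1965), 170--181.

\bibitem[Vi09]{Vi09} O.~Viro, \emph{Twisted acyclicity of a circle and signatures of a link}, J. Knot Theory Ramifications \textbf{18} (2009), 729--755; section numbers refer to arXiv:1009.1187.

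\end{thebibliography}

\end{document}
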